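\documentclass{lmcs}
\usepackage{amsmath,amssymb,stmaryrd,proof,hyperref}
\newcommand{\parr}{\mathbin{\bindnasrepma}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\rec}{\mathsf{rec}\,}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\pp}{{\perp\perp}}
\newcommand{\PCA}{\Pi^1_2\text{-}\mathsf{CA}_0}
\newcommand{\ZZ}{\mathsf{Z}_2}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\KK}{\mathsf{K}}

\begin{document}
\title[The Exact Power of Local Validity]{Sized Session Types and Circular Proofs:\texorpdfstring{\\}{} The Exact Power of Local Validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Recursive session-typed processes can be certified in two ways. Guard conditions follow formula occurrences through a circular proof, and lose them at cuts. Sized types record ordinal bounds in the interface of a process, so that each definition can be checked separately. We determine how the two compare in expressive power. For multiplicative-additive linear logic with sized fixed points we give a local validity condition, prove strong progress, and characterize the functions on natural numbers that valid processes compute. If the only recursive types are approximants of least and greatest fixed points, these are exactly the provably total functions of $\PCA$, and hence exactly the functions of circular proofs. If types may also be defined by well-founded recursion on sizes, they are exactly the provably total functions of full second-order arithmetic. A calculus without type quantifiers then computes the same functions as System~F, including functions that no circular proof represents.
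\end{abstract}
\maketitle

\section*{Introduction}

Under the Curry-Howard correspondence for linear logic \cite{Girard87}, propositions are session types, sequent proofs are concurrent processes, and cut reduction is communication \cite{CP10,Wadler12}. Recursive protocols correspond to least and greatest fixed points, and recursive processes to derivations with cycles. Such a derivation need not be sound, and the process it describes may run forever without talking to its environment. A validity condition has to select the acceptable ones.

The best known conditions trace formula occurrences. Fortier and Santocanale \cite{FS13} require every cycle of an additive derivation to be supported by the unfolding of a fixed point. Baelde, Doumane and Saurin \cite{BDS16} extend this \emph{thread condition} to the multiplicatives, where deciding it is \textsc{PSPACE}-complete \cite{NST19}. Derakhshan and Pfenning \cite{DP22} give a condition for subsingleton logic that is \emph{local}: a definition is checked against the interfaces of the processes it calls. They show that it implies \emph{strong progress}, meaning that a valid configuration cannot compute forever without attempting to communicate. None of these conditions knows how the output of a process relates to its input, so they reject natural programs whose recursion passes through a cut. Derakhshan and Pfenning exhibit a binary counter of this kind. They ask for an extension to full linear logic, for a treatment of input and output sizes, and for a comparison with sized types.

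Sized types \cite{HPS96,Abel12,AP16,SP22}, and circular proofs with ordinal variables \cite{DG02,SD03,Enqvist26}, put this information into types. They accept particular programs that the thread condition rejects. It is a different question whether they compute anything new, or whether every such program could be rewritten to pass the thread condition. On the side of threads the power is known. Curzi and Das \cite{CD23,CD25} proved that circular proofs, and finite proofs with explicit (co)induction, represent exactly the provably total functions of the subsystem $\PCA$ of second-order arithmetic. We know of no corresponding result for sizes. Calculi built on top of polymorphism, such as that of \cite{AP16}, conceal what the sizes themselves contribute.

In this paper we answer the question for multiplicative-additive linear logic. The processes are the usual ones, and sizes have no effect at run time. Validity is a lexicographic comparison at each call. The answer turns on which recursive types are allowed. We call a program \emph{uniform} if its only recursive types are approximants $\mu^iZ.F$ and $\nu^iZ.F$, possibly mixed with arbitrary size quantifiers. In general we also let the body of a recursive type mention the sizes on which it recurses, as in Abel's types defined by well-founded recursion \cite{Abel12}. We prove the following (Theorem~\ref{thm:main}).
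\begin{itemize}
\item Locally valid uniform programs compute exactly the provably total functions of $\PCA$. So these sizes can be eliminated: every such function has a circular proof.
\item Locally valid programs compute exactly the provably total functions of full second-order arithmetic $\ZZ$. So these sizes cannot be eliminated. They are worth as much as the impredicative polymorphism of System~F \cite{Girard72}.
\end{itemize}

Two arguments carry most of the weight. For the second lower bound we iterate the Turing jump along the sizes. The principle that an inductive type is the union of its approximants forces this hierarchy to contain a model of any chosen finite fragment of $\ZZ$. For the first upper bound we show that a uniform type can tell large ordinals apart only by their remainders modulo some $\omega^d$, so that its size quantifiers can be bounded.

The paper is organized as follows. Sections~\ref{sec:types}--\ref{sec:op} present the types, the validity condition and the operational semantics. Section~\ref{sec:meta} builds a model and proves strong progress, and Section~\ref{sec:upper} reads the upper bounds off this model. Section~\ref{sec:arith} studies an arithmetic with sizes, and Section~\ref{sec:extract} turns its proofs into valid processes. Section~\ref{sec:main} assembles the results and compares them with guard conditions. Related work and open questions are in Section~\ref{sec:concl}.

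\section{Linear Logic with Sized Fixed Points}\label{sec:types}

\emph{Sizes} are variables $i,j,k,a,b,\dots$ that stand for ordinals. There are no operations on sizes. A \emph{constraint} $c$ has the form $i<j$ or $i\le j$.

\begin{defi}\label{def:types}
\emph{Types} are given by the following grammar, where $L$ is a finite set of labels and $Z$ is a type variable.
\[
\begin{array}{rcl}
A,B &::=& 1 \mid A\otimes B \mid \oplus\{\ell:A_\ell\}_{\ell\in L} \mid \exists i.A \mid c\wedge A \mid Z(\vec a)\\
&\mid& \bot \mid A\parr B \mid \&\{\ell:A_\ell\}_{\ell\in L} \mid \forall i.A \mid c\Ra A \mid Z(\vec a)^\perp\\
&\mid& (\rec Z(\vec\imath\,).A)(\vec a)
\end{array}
\]
Bound variables are named apart. In $\rec Z(i_1,\dots,i_d).A$ we require $d\ge1$ and:
\begin{enumerate}
\item $Z$ is \emph{positive}: it does not occur negated in $A$.
\item $Z$ is \emph{guarded}: for each $r\le d$, every occurrence $Z(j_1,\dots,j_d)$ in $A$ is in the scope of a prefix $j_r<i_r\wedge{}$ or $j_r<i_r\Ra{}$.
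\end{enumerate}
The dual $A^\perp$ exchanges the first two rows of the grammar and dualizes the components. The dual of $(\rec Z(\vec\imath\,).A)(\vec a)$ is $(\rec Z(\vec\imath\,).A^\perp[Z^\perp/Z])(\vec a)$.
\end{defi}

We write $A\multimap B$ for $A^\perp\parr B$. The provider of $c\wedge A$ guarantees $c$, and the provider of $c\Ra A$ may assume it, as in arithmetically refined session types \cite{DasP20}. Constraints, quantifiers and $\rec$ cause no communication. The unfolding messages of \cite{DP22} can be written as choices with one label.

\begin{defi}\label{def:uniform}
Let $Z$ be positive in $F$, and let $i,j$ be fresh. The \emph{approximants} and the \emph{fixed points} of $F$ are
\begin{align*}
\mu^aZ.F&=(\rec Y(i).\,\exists j.\,j<i\wedge F[Y(j)/Z])(a), & \mu Z.F&=\exists i.\,\mu^iZ.F,\\
\nu^aZ.F&=(\rec Y(i).\,\forall j.\,j<i\Ra F[Y(j)/Z])(a), & \nu Z.F&=\forall i.\,\nu^iZ.F.
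\end{align*}
A type is \emph{uniform} if it is built with approximants in place of general $\rec$.
\end{defi}

\begin{exa}\label{ex:types}
Unary numbers, binary numbers and counters are uniform:
\begin{align*}
\nat^a&=\mu^aZ.\oplus\{z:1,\ s:Z\}, \qquad \nat=\exists i.\,\nat^i,\\
\mathsf{bin}&=\mu Z.\oplus\{b0:Z,\ b1:Z,\ \$:1\},\\
\mathsf{ctr}^a&=\nu^aZ.\,\&\{\mathit{inc}:Z,\ \mathit{val}:\mathsf{bin}\}.
\end{align*}
Lists of numbers with decreasing size bounds are described by
\[
\rec Z(i).\,\exists j.\,j<i\wedge\oplus\{\mathit{nil}:1,\ \mathit{cons}:\nat^j\otimes Z(j)\}.
\]
This type is not uniform, because $j$ also occurs outside $Z(j)$.
\end{exa}

\section{A Local Validity Condition}\label{sec:valid}

Processes contain no sizes. They forward, spawn, exchange messages, or call a definition:
\[
\begin{array}{rcl}
P,Q&::=&x\leftrightarrow y\mid (x\leftarrow P;Q)\mid \kw{close}\,x\mid \kw{wait}\,x;P\mid \kw{send}\,x\,(y.P);Q\\
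&\mid& y\leftarrow\kw{recv}\,x;P\mid x.\ell;P\mid \kw{case}\,x\,(\ell\Ra P_\ell)_{\ell\in L}\mid X(\vec x).
\end{array}
\]
The judgment is $\Omega\vdash P::\Gamma$. Here $\Omega$ is a finite set of constraints, and $\Gamma$ assigns to distinct channels types without free type variables. A two-sided judgment $x:A\vdash P::(y:B)$ corresponds to $\Gamma=x:A^\perp,y:B$. We write $\Omega\models c$ if $c$ follows from $\Omega$ by reflexivity and transitivity.

The rules are in Figure~\ref{fig:rules}. Rule \textsc{Lim} is the constructor of an inductive type and, read on the other side of the sequent, the destructor of a coinductive type. It is the only rule that requires the sizes to extend far enough.

\begin{figure}
\small
\[
\infer[\textsc{Id}]{\Omega\vdash x\leftrightarrow y::x{:}A,y{:}A^\perp}{}
\qquad
\infer[\textsc{Cut}]{\Omega\vdash (x\leftarrow P;Q)::\Gamma,\Delta}{\Omega\vdash P::\Gamma,x{:}A & \Omega\vdash Q::\Delta,x{:}A^\perp}
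\]
\[
\infer[1]{\Omega\vdash\kw{close}\,x::x{:}1}{}
\qquad
\infer[\bot]{\Omega\vdash\kw{wait}\,x;P::\Gamma,x{:}\bot}{\Omega\vdash P::\Gamma}
\]
\[
\infer[\otimes]{\Omega\vdash\kw{send}\,x\,(y.P);Q::\Gamma,\Delta,x{:}A\otimes B}{\Omega\vdash P::\Gamma,y{:}A & \Omega\vdash Q::\Delta,x{:}B}
\qquad
\infer[\parr]{\Omega\vdash y\leftarrow\kw{recv}\,x;P::\Gamma,x{:}A\parr B}{\Omega\vdash P::\Gamma,y{:}A,x{:}B}
\]
\[
\infer[\oplus]{\Omega\vdash x.\ell';P::\Gamma,x{:}\oplus\{\ell:A_\ell\}}{\Omega\vdash P::\Gamma,x{:}A_{\ell'}}
\qquad
\infer[\&]{\Omega\vdash\kw{case}\,x\,(\ell\Ra P_\ell)::\Gamma,x{:}\&\{\ell:A_\ell\}}{\Omega\vdash P_\ell::\Gamma,x{:}A_\ell\quad(\text{all }\ell)}
\]
\[
\infer[\exists]{\Omega\vdash P::\Gamma,x{:}\exists i.A}{\Omega\vdash P::\Gamma,x{:}A[a/i]}
\qquad
\infer[\forall]{\Omega\vdash P::\Gamma,x{:}\forall i.A}{\Omega\vdash P::\Gamma,x{:}A & (i\text{ fresh})}
\]
\[
\infer[\wedge]{\Omega\vdash P::\Gamma,x{:}c\wedge A}{\Omega\models c & \Omega\vdash P::\Gamma,x{:}A}
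\qquad
\infer[\Ra]{\Omega\vdash P::\Gamma,x{:}c\Ra A}{\Omega,c\vdash P::\Gamma,x{:}A}
\]
\[
\infer[\textsc{Rec}]{\Omega\vdash P::\Gamma,x{:}(\rec Z(\vec\imath\,).A)(\vec a)}{\Omega\vdash P::\Gamma,x{:}A[\vec a/\vec\imath\,][\rec Z(\vec\imath\,).A/Z]}
\qquad
\infer[\textsc{Lim}]{\Omega\vdash P::\Gamma,x{:}\mu Z.F}{\Omega\vdash P::\Gamma,x{:}F[\mu Z.F/Z]}
\]
\[
\infer[\textsc{Call}]{\Omega\vdash X'(\vec x)::\Gamma_{X'}[\vec a/\vec k]}{\Omega\models\Omega_{X'}[\vec a/\vec k] & \Omega\models\mathsf m_{X'}[\vec a/\vec k]<\mathsf m_X}
\]
\caption{Rules for the body of a definition $X$. A fresh variable is not free in the conclusion and is not a parameter of $X$. In \textsc{Call}, $\vec k$ are the parameters of $X'$, and the channels of $\Gamma_{X'}$ are renamed to $\vec x$.}
\label{fig:rules}
\end{figure}

\begin{defi}\label{def:valid}
A \emph{program} is a finite set of definitions $X(\vec x)=P_X$. Each has a list of size \emph{parameters} and, over these parameters, a precondition $\Omega_X$, an interface $\Gamma_X$ and a \emph{measure} $\mathsf m_X$. A measure is a list of numerals and parameters that begins with a numeral. We write $\Omega\models\mathsf m'<\mathsf m$ if $\Omega$ entails $<$ at some position of the two lists and $\le$ at all earlier positions. Numerals are compared only with numerals.

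The program is \emph{locally valid} if each $\Omega_X\vdash P_X::\Gamma_X$ has a finite derivation. It is \emph{uniform} if all types in these derivations are uniform. A main process is treated as one more definition, whose measure is a numeral larger than all others.
\end{defi}

We regard the derivations as part of the program. Every inference is then checked by comparing types or by reachability in $\Omega$, which takes polynomial time. A call consults only the declaration of the callee, and two valid processes joined by \textsc{Cut} form a valid process.

\begin{exa}\label{ex:counter}
The binary counter of \cite[Section~13]{DP22} satisfies neither the local condition of that paper nor the guard condition of \cite{FS13}. Without unfolding messages it reads:
\begin{align*}
\mathtt{Bit0}(x,y)&=\kw{case}\,y\,(\mathit{inc}\Ra\mathtt{Bit1}(x,y)\mid\mathit{val}\Ra y.b0;\,x.\mathit{val};\,x\leftrightarrow y)\\
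\mathtt{Bit1}(x,y)&=\kw{case}\,y\,(\mathit{inc}\Ra x.\mathit{inc};\,\mathtt{Bit0}(x,y)\mid\mathit{val}\Ra y.b1;\,x.\mathit{val};\,x\leftrightarrow y)\\
\mathtt{Empty}(y)&=\kw{case}\,y\,(\mathit{inc}\Ra (w\leftarrow\mathtt{Empty}(w);\,\mathtt{Bit1}(w,y))\mid\mathit{val}\Ra y.\$;\,\kw{close}\,y)
\end{align*}
Give both bits the parameters $i,k$, the precondition $i\le k$ and the interface $x:(\mathsf{ctr}^k)^\perp,y:\mathsf{ctr}^i$. Give $\mathtt{Empty}$ the parameter $i$ and the interface $y:\mathsf{ctr}^i$. All three have measure $(0,i)$. Unfolding the type of $y$ introduces some $j<i$. In the bits $j<k$ follows, so $x$ may be unfolded at $j$. The calls are to $\mathtt{Bit1}$ at $(j,k)$, to $\mathtt{Bit0}$ at $(j,j)$, and, in the last line, to $\mathtt{Empty}$ at $j$ and $\mathtt{Bit1}$ at $(j,j)$. The program is locally valid and uniform.
\end{exa}

\section{A Synchronous Operational Semantics}\label{sec:op}

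A \emph{configuration} is a finite multiset of processes, taken up to renaming of channels. To represent the environment we add three kinds of untyped \emph{tests}. The process $\kw{obs}\,x$ watches an external channel. The process $\kw{done}_n$, for $n\in\mathbb N\cup\{*\}$, is inert. The definitions
\[
\mathtt{count}_n(x)=\kw{case}\,x\,(z\Ra\kw{wait}\,x;\kw{done}_n\mid s\Ra\mathtt{count}_{n+1}(x))
\]
read a number. The first step below acts on a whole configuration, and the others apply to any part of one.
\[
\begin{array}{rcll}
\mathcal C,\ x\leftrightarrow y&\mapsto&\mathcal C[y/x]\\
(x\leftarrow P;Q)&\mapsto&P,\ Q&(x\text{ fresh})\\
\kw{close}\,x,\ (\kw{wait}\,x;P)&\mapsto&P\\
(\kw{send}\,x\,(y.P);Q),\ (y\leftarrow\kw{recv}\,x;Q')&\mapsto&P,\ Q,\ Q'&(y\text{ fresh})\\
(x.\ell';P),\ \kw{case}\,x\,(\ell\Ra Q_\ell)&\mapsto&P,\ Q_{\ell'}\\
X(\vec x)&\mapsto&P_X&(\text{with channels }\vec x)\\
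\kw{obs}\,x,\ P&\mapsto&\kw{done}_*
\end{array}
\]
In the last step $P$ is $\kw{obs}\,x$ or begins by sending or receiving on $x$. We call this step an \emph{observation}.

\begin{lem}\label{lem:diamond}
Let $\mathcal C$ be a reduct of a typed process with at most one test on each of its channels. If two different steps are enabled in $\mathcal C$, each remains enabled after the other, and they commute. Hence reduction from $\mathcal C$ is confluent.
\end{lem}
\begin{proof}
Rules \textsc{Cut} and $\otimes$ divide the free channels between their two subprocesses. By inspection of the steps, it remains true that every channel is free in at most two processes, and that the resulting graph on processes is a forest. In particular, forwarding never identifies two channels of one process. A process offers one action and has at most one partner for it. So different steps consume disjoint sets of processes.
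\end{proof}

Let $\overline n(x)=x.s;\dots;x.s;x.z;\kw{close}\,x$, with $n$ labels $s$.

\begin{defi}\label{def:compute}
A process $\vdash P::x{:}\nat^\perp,y{:}\nat$ \emph{computes} $f:\mathbb N\to\mathbb N$ if, for every $n$, the configuration $\overline n(x),P,\mathtt{count}_0(y)$ reduces to one that contains $\kw{done}_{f(n)}$.
\end{defi}

Only one $\kw{done}$ process can arise here, so by confluence $P$ computes at most one function.

\section{Computational Meta-theory}\label{sec:meta}

We will need to know both that a process terminates and that its result is correct. To obtain both from one model, we prove soundness for an auxiliary \emph{refined} system.

The refined system adds number variables $n,m,\dots$, and terms $s,t$ over symbols for all primitive recursive functions. It has constraints $s=t$ and quantifiers $\exists n$ and $\forall n$, with the rules of Figure~\ref{fig:rules}. Type variables, recursive types and process definitions may take number arguments, which need no guards. Thus $(\mu Z(\vec n).F)(\vec s)$ is defined as in Definition~\ref{def:uniform}, and the premise of \textsc{Lim} has the type $F[\vec s/\vec n][\mu Z(\vec n).F/Z]$. We let $\Omega\models s=t$ mean that $s=t$ holds whenever the equations in $\Omega$ hold in $\mathbb N$. Equations play no part in entailing size constraints. Rule \textsc{Id} now relates $A[\vec s/\vec n]$ and $A^\perp[\vec t/\vec n]$ when $\Omega\models\vec s=\vec t$. We call this \emph{conversion}. For example, we refine $\nat$ to
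\[
\nat(t)=\big(\mu Z(n).\oplus\{z:n=0\wedge1,\ \ s:\exists m.\,n=m+1\wedge Z(m)\}\big)(t).
\]

Erasing all number quantifiers, equations and number arguments turns every refined inference into an unrefined one or makes it vacuous. It changes neither processes nor measures, and it sends $\nat(t)$ to $\nat$. So \emph{erasure preserves local validity and uniformity}.

We now build an orthogonality model in the style of \cite{Girard87,Krivine09}. Fix a program and a set $M\subseteq\mathbb N$. A configuration \emph{succeeds} if it reduces to one containing $\kw{done}_n$ with $n\in M\cup\{*\}$. An \emph{agent} is a configuration with a distinguished channel, its \emph{port}. We write $\mathcal D_x$ for the agent $\mathcal D$ with its port named $x$ and its other channels fresh. There are countably many agents. Two agents are \emph{orthogonal} if $\mathcal D_x,\mathcal E_x$ succeeds. For a set $\mathcal A$ of agents, $\mathcal A^\perp$ is the set of agents orthogonal to all its members. A \emph{candidate} is a set with $\mathcal A=\mathcal A^\pp$.

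A valuation $v$ sends sizes to countable ordinals and number variables to numbers. An environment $\eta$ sends type variables to families of candidates. The candidate $\sem A_{v,\eta}$ is defined as follows. All displayed agents have port $x$.
\begin{align*}
\sem1&=\{\kw{obs}\,x,\ \kw{close}\,x\}^\pp\\
\sem{A\otimes B}&=\big(\{\kw{obs}\,x\}\cup\{((\kw{send}\,x\,(y.P);Q),\mathcal C,\mathcal D)\mid(P,\mathcal C)_y\in\sem A,\ (Q,\mathcal D)_x\in\sem B\}\big)^\pp\\
\sem{\oplus\{\ell:A_\ell\}}&=\big(\{\kw{obs}\,x\}\cup\{((x.\ell;P),\mathcal C)\mid(P,\mathcal C)_x\in\sem{A_\ell}\}\big)^\pp\\
\sem{\exists i.A}&=\big(\textstyle\bigcup_\alpha\sem A_{v[i\mapsto\alpha]}\big)^\pp\qquad\text{(and likewise for }\exists n)\\
\sem{c\wedge A}&=\sem A\text{ if }v\text{ satisfies }c,\text{ and }\emptyset^\pp\text{ otherwise}
\end{align*}
In the second line the two agents share no channel. We call the agents listed in the first three lines \emph{generators}. Type variables are interpreted by $\eta$. The second row of the grammar is interpreted by the De Morgan dual operations. In particular $\forall$ is intersection, and $\sem{c\Ra A}$ is the set of all agents when $c$ fails.

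For $\rec Z(\vec\imath,\vec n).A$ we define a family $\mathcal R(\vec\alpha,\vec m)$ by transfinite recursion. It is $\sem A$ at $\vec\imath=\vec\alpha$ and $\vec n=\vec m$, where $Z$ is interpreted by $\mathcal R$ on size tuples componentwise below $\vec\alpha$, and by $\emptyset^\pp$ elsewhere. The values elsewhere are irrelevant. Indeed, a false guard makes the type in its scope constant, and under true guards the arguments of $Z$ are below $\vec\alpha$. Induction on types, with transfinite induction at $\rec$, shows that $\sem{A^\perp}=\sem A^\perp$ and that interpretation commutes with substitution. So the two types in \textsc{Rec} have the same interpretation.

\begin{lem}\label{lem:lim}
The interpretation of the premise type of \textsc{Lim} is included in that of its conclusion type.
\end{lem}
\begin{proof}
Let $\hat F$ be the operation on families of candidates that $F$ defines under the given valuation. The approximants are $\mathcal X_\alpha=(\bigcup_{\beta<\alpha}\hat F(\mathcal X_\beta))^\pp$, pointwise in the number arguments. They form an increasing sequence of subsets of a countable set, so they are constant from some $\alpha<\omega_1$ on. Then $\mathcal X_\alpha$ interprets the fixed point, and $\hat F(\mathcal X_\alpha)\subseteq\mathcal X_{\alpha+1}=\mathcal X_\alpha$.
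\end{proof}

Let $\Gamma=x_1{:}A_1,\dots,x_r{:}A_r$. We write $P\Vdash_v\Gamma$ if $P,\mathcal D^1_{x_1},\dots,\mathcal D^r_{x_r}$ succeeds for all \emph{partners} $\mathcal D^q\in\sem{A_q}_v^\perp$. Equivalently, we may single out one channel $x{:}A$ and ask that $P$, together with any partners for the other channels, be an agent in $\sem A_v$ with port $x$.

\begin{thm}[Adequacy]\label{thm:adequacy}
In a locally valid refined program, $X(\vec x)\Vdash_v\Gamma_X$ for every definition $X$ and every valuation $v$ that satisfies $\Omega_X$.
\end{thm}
\begin{proof}
Pad all measures with zeros to a common length. We argue by lexicographic induction on the tuple of ordinals $v(\mathsf m_X)$. Success is preserved backwards along steps, so it suffices to treat $P_X$. By an inner induction on its derivation, we show $P\Vdash_w\Gamma$ for each judgment $\Omega\vdash P::\Gamma$ in it and each $w$ that satisfies $\Omega$ and agrees with $v$ on the parameters. Fix partners for the channels that the last rule does not mention.
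\begin{description}
\item[Case \textsc{Id}] The partners for $x$ and $y$ are orthogonal, also when conversion is used. The forwarding step joins them.
\item[Case \textsc{Cut}] With their partners, $P$ and $Q$ are agents in $\sem A$ and $\sem A^\perp$. The spawning step joins them.
\item[Cases $1,\otimes,\oplus$] By the inner hypothesis, the process with its partners is a generator.
\item[Cases $\bot,\parr,\&$] It suffices to show orthogonality to the generators of the dual type. Against $\kw{obs}\,x$ there is an observation. Against any other generator, one communication leads to the process of a premise with partners on all its channels, which succeeds.
\item[Cases $\exists,\wedge,\textsc{Rec},\textsc{Lim}$] The candidate in the premise is included in the one in the conclusion. For \textsc{Lim} this is Lemma~\ref{lem:lim}.
\item[Cases $\forall,\Ra$] For $\forall$, apply the inner hypothesis to every value of the fresh variable. For $\Ra$, apply it if $c$ holds. Otherwise there is nothing to show.
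\item[Case \textsc{Call}] Under $w$ the precondition of the callee holds and its measure is below $v(\mathsf m_X)$. The outer hypothesis applies.\qedhere
\end{description}
\end{proof}

Call $1,\bot,\otimes,\parr,\oplus,\&$ \emph{communicating} connectives. A type is \emph{active} if it begins with one of them, or if it is $\mu Z.F$ or $\nu Z.F$ where $F$ does. A maximal sequence of steps is \emph{fair} if no step stays enabled forever.

\begin{thm}[Strong Progress]\label{thm:progress}
Let $\vdash P::x_1{:}A_1,\dots,x_r{:}A_r$ be locally valid, with all $A_q$ active. Then every fair computation from $P,\kw{obs}\,x_1,\dots,\kw{obs}\,x_r$ contains an observation.
\end{thm}
\begin{proof}
We claim that $\kw{obs}\,x\in\sem A\cap\sem A^\perp$ for active $A$. The claim is self-dual. For $1,\otimes,\oplus$ it holds because $\kw{obs}\,x$ is a generator and is orthogonal to all generators. For $\mu Z.F$ it follows, since every $\hat F(\mathcal X_\beta)$ contains $\kw{obs}\,x$ and lies in the candidate $\{\kw{obs}\,x\}^\perp$. By adequacy, some reduction reaches $\kw{done}_*$.

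Let the \emph{distance} of a configuration be the least length of such a reduction. By Lemma~\ref{lem:diamond} and induction, no step increases the distance. Consider a configuration at distance $d>0$ and a step that leads to distance $d-1$. By the same lemma, after any other step it is still enabled and still leads to distance at most $d-1$. A fair computation eventually takes it. So the distance reaches $0$.
\end{proof}

Thus the configuration either attempts to communicate on an external channel, or disappears and leaves two observers facing each other. These are the two outcomes of strong progress in \cite{DP22}.

\begin{lem}\label{lem:count}
For all $n$, the agent $\overline n(x)$ lies in $\sem\nat$ and in $\sem{\nat(n)}$. If $m+n\in M$, then $\mathtt{count}_m(x)\in\sem{\nat(n)}^\perp$. If $M=\mathbb N$, then $\mathtt{count}_m(x)\in\sem\nat^\perp$ for all $m$.
\end{lem}
\begin{proof}
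The first claim follows from Lemma~\ref{lem:lim} by induction on $n$. For the second, we show orthogonality to the $\alpha$-th approximant by induction on $\alpha$. It suffices to consider the generators of the choice at each $\beta<\alpha$. The generator $\kw{obs}\,x$ gives an observation. A false equation after a label gives $\emptyset^\pp$, to which every agent is orthogonal. After $z$ we may therefore assume $n=0$, and $\kw{wait}\,x;\kw{done}_m$ lies in $\sem1^\perp$ because $m\in M$. After $s$ we may assume $n=n'+1$, and the induction hypothesis applies to $m+1$ and $n'$. The third claim is proved in the same way.
\end{proof}

With $M=\mathbb N$, adequacy now shows that every locally valid process with interface $x{:}\nat^\perp,y{:}\nat$ computes a total function.

\section{Upper Bounds}\label{sec:upper}

A function $f$ is \emph{provably total} in a theory if there are primitive recursive $g$ and $u$ such that the theory proves $\forall n\exists m.\,g(n,m)=0$, and $f(n)=u(m)$ whenever $g(n,m)=0$.

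Let $\mathsf{ZF}^-$ be Zermelo-Fraenkel set theory with Collection and without Power Set. Let $\KK$ be Kripke-Platek set theory with Infinity and $\Sigma_1$-Separation, with Foundation for sets only. We use the following standard consequence of the interpretation of sets as well-founded trees \cite[Sections~VII.3--VII.6]{Simpson09}.

\begin{fact}\label{fact:sets}
Every arithmetical theorem of $\mathsf{ZF}^-$ is provable in $\ZZ$. Every arithmetical theorem of $\KK$ is provable in $\PCA$.
\end{fact}

In $\KK$, separation below a witness gives a least element to every nonempty $\Sigma_1$ or $\Pi_1$ class of ordinals. Hence $\Sigma_1$-recursion on ordinals is available, as is $\Sigma_1$-Replacement.

Neither theory proves that $\omega_1$ exists, so in both we let sizes range over \emph{all} ordinals. In $\KK$ this raises a difficulty. Nested size quantifiers give definitions of unbounded logical complexity, to which $\Sigma_1$-Separation does not apply. For uniform types the difficulty is only apparent.

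\begin{lem}\label{lem:sigma}
For each unrefined uniform type $A$, the theory $\KK$ proves that the clauses of Section~\ref{sec:meta}, with sizes ranging over all ordinals, define $\sem A_{v,\eta}$ as a total $\Sigma_1$ function of $v$ and $\eta$.
\end{lem}
\begin{proof}
This is part (a) of Lemma~\ref{lem:similar}, proved in Appendix~\ref{app}.
\end{proof}

\begin{thm}\label{thm:upper}
A function computed by a locally valid program is provably total in $\ZZ$. If the program is uniform, the function is provably total in $\PCA$.
\end{thm}
\begin{proof}
Fix the program and $M=\mathbb N$. Its derivations are finite and contain finitely many types, so inductions on types and derivations can be performed in the metatheory.

In $\mathsf{ZF}^-$, the interpretation of each of these types is a definable function whose values are subsets of the set of agents. Unions indexed by all ordinals exist by Separation. The recursion for $\rec$ refers only to the \emph{set} of tuples below $\vec\alpha$, so it is an ordinary transfinite recursion. The only other use of $\omega_1$ was the stabilization in Lemma~\ref{lem:lim}. It still holds: the agents that enter some $\mathcal X_\alpha$ form a set by Separation, and their stages are bounded by Collection. Hence $\mathsf{ZF}^-$ proves Theorem~\ref{thm:adequacy} for the program, and Lemma~\ref{lem:count}.

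If the program is uniform, the same proof goes through in $\KK$. By Lemma~\ref{lem:sigma}, the sequence $\mathcal X_\alpha$ is $\Sigma_1$, so stabilization needs only $\Sigma_1$-Separation and $\Sigma_1$-Collection. The relation $\Vdash_v$ is $\Delta_1$, so the measures of counterexamples to adequacy form a $\Sigma_1$ class. A lexicographically least one is found coordinate by coordinate. The remaining transfinite inductions, on the stage of an approximant, concern $\Delta_1$ or $\Pi_1$ statements.

In either case the theory proves that for every $n$ some reduction from the configuration of Definition~\ref{def:compute} reaches a process $\kw{done}_m$. This is a $\Pi^0_2$ sentence, so Fact~\ref{fact:sets} applies. By confluence, $m$ is the value of the function at $n$.
\end{proof}

\section{An Arithmetic with Sizes}\label{sec:arith}

For the lower bounds we introduce a classical first-order theory $\TT$ whose axioms mirror the typing rules. It has a sort of numbers and a sort of sizes. Formulas are built from $s=t$, $i<j$, $Z(\vec a,\vec s)$ and $\bot$ by $\to$, $\forall n$, $\forall i$, bounded quantifiers $\forall j{<}i$, and recursive predicates $(\rec Z(\vec\imath,\vec n).\Theta)(\vec a,\vec s)$. The other connectives are abbreviations. In a recursive predicate we require:
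\begin{itemize}
\item every occurrence of $Z$ is to the left of an even number of arrows;
\item in every occurrence $Z(\vec\jmath,\vec s)$, each $j_r$ is bound in $\Theta$ by $\forall j_r{<}i_r$;
\item $\Theta$ has the form $\neg\Theta'$ or $\forall j{<}i.\neg\Theta'$.
\end{itemize}
For a negation $\chi$ we define $\nu^aZ(\vec n).\chi$ and $\nu Z(\vec n).\chi$ as in Definition~\ref{def:uniform}, using a bounded quantifier. The axioms, for all formulas without free predicate variables, are:
\begin{enumerate}
\item[(T1)] equality for numbers, the defining equations of the function symbols, $n+1\ne0$, and induction on numbers;
\item[(T2)] $\forall j{<}i.\varphi\leftrightarrow\forall j(j<i\to\varphi)$, transitivity of $<$, and transfinite induction along $<$;
\item[(T3)] the equivalence of a recursive predicate with its unfolding;
\item[(T4)] $(\nu Z(\vec n).\chi)(\vec s)\to\chi[\vec s/\vec n][\nu Z(\vec n).\chi/Z]$.
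\end{enumerate}
The order on sizes is not assumed to be linear. Let $\TT_u$ be the fragment in which all recursive predicates are approximants $\nu^a$.

The theory $\mu\mathsf{PA}$ extends Peano arithmetic, with full induction, by predicates $\mu Z(n).\varphi$ for all formulas $\varphi$ positive in $Z$. Its axioms say that such a predicate is closed under $\varphi$ and is included in every definable class closed under $\varphi$. M\"ollerfeld \cite{Mollerfeld02} proved that $\mu\mathsf{PA}$ and $\PCA$ have the same arithmetical theorems; see also \cite{CD25}.

\begin{prop}\label{prop:mupa}
Every arithmetical theorem of $\PCA$ is provable in $\TT_u$.
\end{prop}
\begin{proof}
Interpret $\mu Z(n).\varphi(Z)$ as the complement of $\nu Z(n).\neg\varphi(\neg Z)$. Closure is the contrapositive of (T4). Positive formulas are monotone, by induction on formulas with transfinite induction at approximants. Suppose that $\psi$ is closed under $\varphi$. By transfinite induction and monotonicity, the complement of each approximant is included in $\psi$. Hence so is the complement of their intersection. Thus $\TT_u$ interprets $\mu\mathsf{PA}$.
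\end{proof}

The rest of this section shows that $\TT$ reaches all of $\ZZ$. We reason inside $\TT$, where a class means a definable class. Full induction makes elementary recursion theory relative to such classes available. We first recover a well-order from the sizes. Define
\[
i\preceq j\ \leftrightarrow\ \forall i'{<}i\,\exists j'{<}j.\ i'\preceq j'
\]
by recursion. Let $i\prec j$ mean $\exists j'{<}j.\,i\preceq j'$, and let $i\approx j$ mean $i\preceq j\wedge j\preceq i$.

\begin{lem}\label{lem:order}
The relation $\preceq$ is a total preorder, and $i\prec j$ holds iff $j\not\preceq i$. If $i<j$ then $i\prec j$. If $k\prec j$ then $k\approx j'$ for some $j'<j$. Every nonempty class of sizes has a $\preceq$-least element.
\end{lem}
\begin{proof}
Reflexivity and transitivity follow by induction on the first argument. So $i<j$ implies $i\prec j$, and by transitivity of $<$ it also implies $i\preceq j$. Hence $\prec$ is included in $\preceq$.

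Note that $i\preceq j$ says $\forall i'{<}i.\,i'\prec j$. By induction on $j$ we prove that, for all $i$,
\[
(i\prec j\leftrightarrow j\not\preceq i)\quad\text{and}\quad(j\prec i\leftrightarrow i\not\preceq j).
\]
The first equivalence follows from the second one at all $j'<j$. The second follows from the first one at all $i'<i$. This gives totality.

Next suppose $k\preceq j'<j$. Either $k\approx j'$, or $k\prec j'$ and we conclude by induction on $j$ and transitivity of $<$. Finally, take a $<$-minimal $j$ such that $k\preceq j$ for some $k$ in the given class. A member $k'\prec k$ would satisfy $k'\prec j$, contradicting minimality.
\end{proof}

\begin{lem}\label{lem:flag}
Suppose the occurrences of $Z$ in $\Theta(i,n;Z)$ are guarded and outside recursive predicates, but of either polarity. Then there is a formula $S$ with $S(i,n)\leftrightarrow\Theta(i,n;S)$.
\end{lem}
\begin{proof}
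Obtain $\Theta^+$ by replacing the positive occurrences $Z(j,s)$ with $Y(j,s,0)$ and the negative ones with $\neg Y(j,s,1)$. Obtain $\Theta^-$ by the opposite replacements. Define $Y(i,n,m)$ recursively by $\neg\neg((m=0\wedge\Theta^+)\vee(m\ne0\wedge\neg\Theta^-))$, in which $Y$ is positive. By induction on $i$, $Y(i,n,1)$ is the negation of $Y(i,n,0)$. Take $S(i,n)=Y(i,n,0)$.
\end{proof}

Fix a finite set $\Phi$ of formulas of second-order arithmetic, written with $\neg,\wedge,\exists$ and closed under subformulas. We will attach a class of numbers $S_i$ to each size $i$. As in Kleene's hyperarithmetical hierarchy, each stage is the jump of the join of a cofinal sequence of earlier stages. The cofinal sequences come from witnesses to the formulas in $\Phi$.

Given a predicate $S$, let $W^i_e$ be the $e$-th set recursively enumerable in $S_i=\{n\mid S(i,n)\}$. A \emph{segment} $I$ is either the class of all sizes or a class $I_j=\{i\mid i<j\}$. Let $\psi^I$ be the result of letting the set variables of $\psi$ range over the $W^i_e$ with $i\in I$.

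For $p\in I$ we define a partial map $f^I_p$ from numbers to $I$, with values determined up to $\approx$. We put $f^I_p(0)=p$. The other arguments code a formula $\exists V.\psi(\vec n,\vec U,V)$ in $\Phi$ and numbers $\vec n,\vec e$. The value at such an argument is the $\preceq$-least $i\in I$ with
\[
\exists e'.\ \psi^I(\vec n,W^p_{\vec e},W^i_{e'}),
\]
if there is one. Call $p$ \emph{cofinal in $I$} if every $k\in I$ is $\preceq$ some value of $f^I_p$.

Now define $S_j$ to be the Turing jump of
\[
E_j=\{\langle m,n\rangle\mid n\in S_i\text{, where }i=f^{I_j}_p(m)\text{ and }p\text{ is }{\preceq}\text{-least cofinal in }I_j\}.
\]
Here $i$ and $p$ are existentially quantified over $I_j$, so $E_j$ is empty if there is no cofinal element. Since $\Phi$ is finite, this is a single formula. It applies $S$ only to variables bounded by $j$, so Lemma~\ref{lem:flag} provides $S$.

If $j\approx j'$ then $S_j=S_{j'}$, by induction on $j$. Indeed, by Lemma~\ref{lem:order} the relation $\approx$ matches every member of $I_j$ with a member of $I_{j'}$ and conversely. It preserves $\preceq$, and it preserves $S$ by the induction hypothesis. It therefore preserves the defining formula. So choices up to $\approx$ are harmless.

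Call $j$ \emph{good} if $I_j$ is empty or has a cofinal element. From now on, $I$ is the class of all sizes if all are good, and otherwise $I=I_{j_0}$ for a $\preceq$-least $j_0$ that is not good. All members of $I$ are good, and $I$ is closed downwards under $<$.

\begin{lem}\label{lem:jump}
If $k\prec j\in I$, then the jump $S_k'$ is Turing reducible to $S_j$.
\end{lem}
\begin{proof}
We use induction on $j$. The segment $I_j$ is nonempty, so it has a least cofinal element $p$. Then $k\preceq i$ for some $i=f^{I_j}_p(m)$. Either $k\approx i$ or the induction hypothesis applies to $i$, so $S_k\le_TS_i$. As $S_i$ is column $m$ of $E_j$, we get $S_k'\le_TE_j'=S_j$.
\end{proof}

The next lemma is the only place where (T4) is used.

\begin{lem}\label{lem:regular}
The segment $I$ is nonempty and has no cofinal element.
\end{lem}
\begin{proof}
If $I=I_{j_0}$, this says that $j_0$ is not good. Otherwise $I$ contains all sizes. Suppose that $p$ is cofinal. Say that the number $1+\langle m,e\rangle$ \emph{names} $k$ if $f^I_p(m)=i$ and $W^i_e=S_k$. By cofinality and Lemma~\ref{lem:jump}, every size has a name. Two sizes with a common name have the same $S_k$. No class computes its own jump, so by Lemma~\ref{lem:jump} they are related by $\approx$.

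Write $n'\lhd n$ if $n'$ names some $k'$, and either $n=0$ or $n$ names some $k$ with $k'\prec k$. Put
\[
N^i=\nu^iZ(n).\,\exists n'(n'\lhd n\wedge Z(n')),\qquad N(n)=\forall i.\,N^i(n).
\]
We claim that $N^i(n)$ holds if $n=0$, or if $n$ names some $k\succeq i$. Given $j<i$, choose a name $n'$ of $j$. Then $n'\lhd n$, and $N^j(n')$ holds by induction on $i$. This proves the claim, and in particular $N(0)$.

By (T4), every $n$ in $N$ has some $n'\lhd n$ in $N$. So the class of sizes with a name in $N$ is nonempty and has no $\preceq$-least element. This contradicts Lemma~\ref{lem:order}.
\end{proof}

\begin{thm}\label{thm:z2}
Every arithmetical theorem of $\ZZ$ is provable in $\TT$.
\end{thm}
\begin{proof}
Let $\Phi$ contain the comprehension formulas used in the given proof. The translation $\psi\mapsto\psi^I$ preserves logic and leaves arithmetical sentences unchanged. Translated induction axioms are instances of (T1). It remains to verify comprehension for $\Phi$.

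By Lemma~\ref{lem:regular}, for each $p\in I$ there is $b\in I$ with all values of $f^I_p$ strictly below $b$. In particular $p\prec b$. With Lemma~\ref{lem:jump}, it follows that the classes reducible to some $S_q$ with $q\in I$ are closed under joins and jumps. Call these classes \emph{available}. By induction on $\psi\in\Phi$, we show that for every $p\in I$ the class
\[
D_{\psi,p}=\{\langle\vec n,\vec e\,\rangle\mid\psi^I(\vec n,W^p_{\vec e})\}
\]
is available. For atomic $\psi$ it is reducible to $S_p'$. Boolean connectives need a join, and a number quantifier needs a jump.

For $\exists V.\psi$, take $b$ as above. As $S_p\le_TS_b$, there is a recursive $h$ with $W^p_e=W^b_{h(e)}$. If a witness $V$ exists for $\vec n,\vec e$, then one exists at a value $i\prec b$ of $f^I_p$, and it has the form $W^b_{e'}$. So $D_{\exists V.\psi,\,p}$ is recursively enumerable in $D_{\psi,b}$, and hence available.

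Any finitely many set parameters have the form $W^p_{\vec e}$ for a single $p\in I$. The class that $\psi^I$ defines from them is reducible to $D_{\psi,p}$. It is therefore some $W^q_e$ with $q\in I$, as required.
\end{proof}

\section{From Proofs to Processes}\label{sec:extract}

This section takes place in the refined system. We write $\Omega;A_1,\dots,A_r\vdash B$, and omit an empty $\Omega$, if some locally valid program has a process with interface $A_1^\perp,\dots,A_r^\perp,B$ under $\Omega$. Such sequents are closed under the rules of Figure~\ref{fig:rules} other than \textsc{Call}, and under substitution. Whenever we add a definition, its parameters are the variables free in its declaration, and its measure begins with a numeral $r_0$ larger than all earlier ones. Calls to earlier definitions are then valid.

Following Baelde \cite{Baelde12}, we define the exponential as a fixed point:
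\[
!^kA=\nu^kY.\,\&\{\mathit{use}:A,\ \mathit{drop}:1,\ \mathit{copy}:Y\otimes Y\},\qquad !A=\forall k.\,!^kA.
\]
Rule \textsc{Lim} allows a hypothesis $!A$ to be used, dropped or copied.

\begin{lem}\label{lem:bang}
\leavevmode
\begin{enumerate}
\item If $\Omega;{!\Gamma}\vdash A$, then $\Omega;{!\Gamma}\vdash{!A}$.
\item Let $B(i)=\forall j.\,j<i\Ra A(j)$ and $H={!\forall i}.(!B(i)\multimap A(i))$. Then $H\vdash\forall i.A(i)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Define a process for $!\Gamma\vdash{!^kA}$ with precondition $\Omega$ and measure $(r_0,k)$. Unfolding introduces $k'<k$. On $\mathit{use}$ it runs the given process. On $\mathit{drop}$ it drops $!\Gamma$. On $\mathit{copy}$ it copies $!\Gamma$ and calls itself twice at $k'$. Finally generalize over $k$.

(2) Define a process for $H\vdash{!^kB(i)}$ with measure $(r_0,i,k)$. The branches $\mathit{drop}$ and $\mathit{copy}$ are as in (1). On $\mathit{use}$ it introduces $j<i$ and copies $H$. It calls itself at $j$ and a fresh $k''$, which is valid since $j<i$. Generalizing over $k''$ gives $!B(j)$, and the other copy of $H$ then gives $A(j)$. So $H\vdash{!B(i)}$, and one more use of $H$ gives $H\vdash A(i)$.
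\end{proof}

All rules of linear logic for $!$ are now available. Put $A\to B={!A}\multimap B$. By Girard's translation \cite{Girard87}, the rules of minimal logic for $\to$ and $\forall$ hold for sequents $\Omega;{!\Gamma}\vdash B$.

\begin{lem}\label{lem:nat}
The following are derivable.
\begin{enumerate}
\item ${}\vdash\nat(0)$ and $\nat(n)\vdash\nat(n+1)$.
\item $A(0),\ {!\forall m}.(A(m)\multimap A(m+1)),\ \nat(n)\vdash A(n)$.
\item $\nat(n)\vdash{!\nat(n)}$.
\item ${}\vdash A(0)\to(\forall m.\,\nat(m)\to A(m)\to A(m+1))\to\forall n.\,\nat(n)\to A(n)$.
\item $!\nat(n_1),\dots,{!\nat(n_r)}\vdash\nat(t)$, for every term $t$ with variables among $\vec n$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) use \textsc{Lim}. For (2), replace $\nat(n)$ by its $i$-th approximant and define a process with measure $(r_0,i)$. Unfolding gives $j<i$. On $z$ we learn $n=0$, drop the step hypothesis and convert $A(0)$. On $s$ we learn $n=m+1$ and copy the step hypothesis. A call at $j$ and $m$ gives $A(m)$, and we apply the step and convert.

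Item (3) is (2) for the type $!\nat(n)$, and (4) is (2) for the type $!\nat(n)\otimes{!A(n)}$. Their step hypotheses come from (1) and Lemma~\ref{lem:bang}(1). Item (5) follows by induction on terms and on the definitions of function symbols. A primitive recursion $h$ is handled by (4) for the type $\nat(h(n,\vec m))$, converting along its defining equations.
\end{proof}

We use a negative translation with an answer type, following Friedman \cite{Friedman78}. Fix primitive recursive $g,u$ and a variable $n_0$ that does not occur in the proofs of $\TT$ under consideration. Put
\[
R=\exists m.\ g(n_0,m)=0\wedge\nat(u(m)).
\]
For atoms $c$ of the form $s=t$ or $i<j$, and for compound formulas, define
\[
\begin{array}{rclcrcl}
\bot^\circ&=&R, &\quad& (\forall n.\varphi)^\circ&=&\forall n.\,\nat(n)\to\varphi^\circ,\\
c^\circ&=&(c\Ra R)\to R, && (\forall i.\varphi)^\circ&=&\forall i.\,\varphi^\circ,\\
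(\varphi\to\psi)^\circ&=&\varphi^\circ\to\psi^\circ, && (\forall j{<}i.\varphi)^\circ&=&\forall j.\,j<i\Ra\varphi^\circ.
\end{array}
\]
Predicate variables become type variables, and $\rec Z(\vec\imath,\vec n).\Theta$ becomes $\rec Z(\vec\imath,\vec n).\Theta^\circ$. The translation preserves polarities and guards, so it yields types. It also commutes with substitution.

\begin{prop}\label{prop:extract}
If $\TT$ proves $\varphi$, whose free number variables are among $\vec n$, then $!\nat(n_1),\dots,{!\nat(n_r)}\vdash\varphi^\circ$. For $\TT_u$ the program can be chosen uniform.
\end{prop}
\begin{proof}
Call $A$ \emph{stable} if ${}\vdash((A\to R)\to R)\to A$. The type $R$ is stable. Stability passes from $A$ to $B\to A$, to $c\Ra A$, to universal quantifications of $A$, and to types interderivable with $A$. By \textsc{Rec}, a recursive type is interderivable with its unfolding. The unfolding of a translated predicate is an implication into $R$, possibly under a bounded quantifier. So every $\varphi^\circ$ is stable, which validates double negation elimination.

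We proceed by induction on proofs. The rules of minimal logic were obtained above. Instantiating a number quantifier uses Lemma~\ref{lem:nat}(5), and number variables that disappear are replaced by $0$. It remains to treat the axioms.
\begin{description}
\item[(T1)] If $\Omega\models c$, then $c^\circ$ is derivable under $\Omega$. This covers reflexivity and the defining equations. For $s=t\to\varphi(s)\to\varphi(t)$, by stability we may assume $\varphi(t)^\circ\to R$ and aim for $R$. We apply $(s=t)^\circ$ to $s=t\Ra R$, which we obtain by converting $\varphi(s)^\circ$. For $n+1\ne0$ we need $n+1=0\Ra R$. This assumption entails every equation, so we take $m=0$ and convert $\nat(0)$. Induction is Lemma~\ref{lem:nat}(4).
\item[(T2)] From $j<i\Ra\varphi^\circ$ and $(j<i)^\circ$ we obtain $\varphi^\circ$ by stability. Conversely, $(j<i)^\circ$ is derivable under $j<i$. For transitivity, assume $i<k\Ra R$. Applying $(i<j)^\circ$ and then $(j<k)^\circ$ reduces the goal to $R$ under $i<j$ and $j<k$, where the assumption applies. Transfinite induction is Lemma~\ref{lem:bang}(2).
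\item[(T3)] Use \textsc{Id}, and \textsc{Rec} on the type or on its dual.
\item[(T4)] The dual of $(\nu Z(\vec n).\chi^\circ)(\vec s)$ is a least fixed point. Use \textsc{Id} and \textsc{Lim}.
\end{description}
Besides the translated predicates, the only recursive types in these derivations are the approximants in $\nat$ and $!$. This gives the last claim.
\end{proof}

\section{Local Validity and Guard Conditions}\label{sec:main}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $f:\mathbb N\to\mathbb N$.
\begin{enumerate}
\item $f$ is computed by a locally valid uniform program iff it is provably total in $\PCA$.
\item $f$ is computed by a locally valid program iff it is provably total in $\ZZ$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications from left to right are Theorem~\ref{thm:upper}. Conversely, let $g,u$ witness that $f$ is provably total. By Proposition~\ref{prop:mupa} or Theorem~\ref{thm:z2}, $\TT_u$ or $\TT$ proves $\forall n.\neg\forall m.\neg(g(n,m)=0)$. Proposition~\ref{prop:extract}, instantiated at $n_0$, gives
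\[
!\nat(n_0)\vdash\big(\forall m.\,\nat(m)\to(g(n_0,m)=0)^\circ\to R\big)\to R.
\]
The antecedent in parentheses is derivable. Indeed, $!\nat(m)$ yields $\nat(u(m))$ by Lemma~\ref{lem:nat}(5), hence $g(n_0,m)=0\Ra R$, to which we apply $(g(n_0,m)=0)^\circ$. With Lemma~\ref{lem:nat}(3) we obtain a process
\[
\vdash P::x{:}\nat(n_0)^\perp,\ y{:}R.
\]
By erasure, $P$ is locally valid with interface $x{:}\nat^\perp,y{:}\nat$, and it is uniform in case (1).

Given $n$, apply adequacy to the refined derivation with $v(n_0)=n$ and $M=\{f(n)\}$. Every $m$ with $g(n,m)=0$ has $u(m)=f(n)$. So Lemma~\ref{lem:count} gives $\mathtt{count}_0(y)\in\sem R^\perp$ and $\overline n(x)\in\sem{\nat(n)}$. Hence $\overline n(x),P,\mathtt{count}_0(y)$ succeeds. It contains no observer, so it reaches $\kw{done}_{f(n)}$.
\end{proof}

Curzi and Das \cite{CD25} show that the intuitionistic calculus $\mu\mathsf{LJ}$ with explicit (co)induction, and its circular version with the thread condition, represent exactly the provably total functions of $\PCA$. The conference version \cite{CD23} proves the same for their counterparts in linear logic. Girard \cite{Girard72} shows that System~F represents exactly the provably total functions of $\ZZ$.

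\begin{cor}\label{cor:compare}
Locally valid uniform programs compute the same functions as circular proofs with the thread condition. Locally valid programs compute the same functions as System~F. One of these eventually exceeds every function represented by a circular proof.
\end{cor}
\begin{proof}
Only the last claim needs an argument. The theory $\ZZ$ proves that every $\Pi^0_2$ theorem of $\PCA$ is true \cite[Chapter~VII]{Simpson09}. Let $d(n)$ be one more than the largest value at $n$ of a function whose totality has a proof in $\PCA$ with code at most $n$. Then $d$ is provably total in $\ZZ$ and has the required growth.
\end{proof}

Consequently no translation of general sized programs into circular proofs, or into explicit (co)induction, can preserve the functions they compute. This applies in particular to the conditions of \cite{FS13,NST18,DP22}, which select subclasses of circular proofs.

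\section{Concluding Remarks}\label{sec:concl}

{\bf Related work.} The ingredients of the type system are known. Ordinal approximants with bounded quantification come from Dam and Gurov \cite{DG02} and Sprenger and Dam \cite{SD03}. Abel \cite{Abel12} defines types by well-founded recursion on sizes, and Abel and Pientka \cite{AP16} check recursive definitions against lexicographic measures. Somayyajula and Pfenning \cite{SP22} use indexed recursive types, with natural numbers as sizes, to prove termination of concurrent programs. Enqvist \cite{Enqvist26} proves normalization for an intuitionistic calculus with ordinal variables whose recursive types are approximants, and asks how it relates to bouncing threads \cite{BDKS22}. Laarakker, Otten and van den Berg \cite{LOB26} construct (co)inductive types from size quantifiers in dependent type theory. These calculi differ from ours in their structural rules and size expressions, and we have not given formal translations from them.

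The closest result is that of Curzi and Das \cite{CD23,CD25}. We follow their plan, which goes back to Girard, of formalizing a model for the upper bound and extracting programs for the lower bound. Proposition~\ref{prop:mupa} rests on M\"ollerfeld's theorem, as their lower bound does. Transfinite continuations of the jump hierarchy were studied by Boyd, Hensel and Putnam \cite{BHP69} and by Hodes \cite{Hodes80}, and deriving separation from bounds on witnesses is a standard argument in set theory. Section~\ref{sec:arith} adapts both ideas to a theory that has no sets, no operations on ordinals and no collection axiom. The appendix builds on Ehrenfeucht's analysis of the first-order theory of ordinals \cite{Ehrenfeucht61}.

\noindent
{\bf Our contribution.} We have determined what sizes add to recursive session types. With approximants alone, a local check accepts programs such as the binary counter, and computes exactly the functions that the global thread condition allows. Once a recursive type may depend on its own sizes, the same check reaches the functions of System~F. Strong progress holds in both cases.

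\noindent
{\bf Future work.} Our comparison concerns functions on natural numbers. We do not know whether uniform programs can be translated into circular proofs at all session types, or whether sizes prove new sequents of linear logic with fixed points. The lower bounds use the multiplicative connectives, so the exact power of sizes in subsingleton logic remains open. Finally, we have assumed that size annotations are given. It would be useful to identify large classes of programs for which they can be inferred.

\appendix
\section{}\label{app}

This appendix proves Lemma~\ref{lem:sigma}. We reason in $\KK$, and $d$ always denotes a fixed natural number.

Write $\alpha\sim_d\beta$ if $\alpha=\beta$, or if both are at least $\omega^d$ and leave the same remainder on division by $\omega^d$. Every ordinal is equivalent to one below $\omega^d\cdot2$, and $\sim_{d+1}$ refines $\sim_d$. Two tuples of ordinals have the same \emph{$d$-pattern} if they are ordered in the same way and, once sorted, their least entries and their successive differences are respectively related by $\sim_d$. Using representatives below $\omega^d\cdot2$, the patterns form a set.

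\begin{lem}\label{lem:pattern}
Let $\theta\ge\omega^d$.
\begin{enumerate}
\item For each $d$-pattern whose least entry is at least $\omega^d$, there is a tuple with this pattern and entries in $[\theta,\theta+\omega^{d+1})$. It is a $\Sigma_1$ function of $\theta$ and the pattern.
\item Let two tuples with entries at least $\theta+\omega^{d+1}$ have the same $(d+1)$-pattern. For every $\alpha\ge\theta$ there is $\alpha'\ge\theta$ such that the first tuple extended by $\alpha$ and the second extended by $\alpha'$ have the same $d$-pattern.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Begin with $\theta+\omega^d+\xi$, where $\xi$ is the required remainder, and use differences below $\omega^d\cdot2$.

(2) If the tuples are empty, take $\alpha'=\alpha$. If $\alpha$ is at or above the largest entry, keep its distance from that entry. Otherwise $\alpha$ splits a gap $\delta=\delta_1+\delta_2$, between successive entries or between $0$ and the least entry. We must split the corresponding gap $\delta'\sim_{d+1}\delta$. If $\delta=\delta'$, split it in the same way. If not, write
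\[
\delta=\omega^{d+1}\gamma+\xi,\qquad\delta'=\omega^{d+1}\gamma'+\xi,\qquad\gamma,\gamma'\ge1,\quad\xi<\omega^{d+1}.
\]
For the first gap we have $\omega^{d+1}\gamma'\ge\theta+\omega^{d+1}$, as the right side is a multiple of $\omega^{d+1}$.

If $\delta_1=\omega^{d+1}\gamma+\xi_1$, take $\delta_1'=\omega^{d+1}\gamma'+\xi_1$. The remaining parts are then equal. If $\delta_1<\omega^{d+1}\gamma$, choose $\delta_1'\sim_d\delta_1$ below $\omega^{d+1}\gamma'$. In an inner gap take it below $\omega^d\cdot2$, and in the first gap take it from (1). Both remaining parts are then a nonzero multiple of $\omega^{d+1}$ followed by $\xi$, so they are related by $\sim_d$.
\end{proof}

Let $\rho\le\theta$. Two valuations on a finite set $V$ of size variables are \emph{$(\rho,\theta,d)$-similar} if $V$ splits into two parts as follows. On the \emph{small} part they agree and have values below $\rho$. On the \emph{large} part both have values at least $\theta$, with the same $d$-pattern. Similar valuations satisfy the same constraints, and they remain similar if $\theta$ or $d$ is lowered.

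We treat approximants as primitive type formers, so $\eta$ assigns a single candidate to each free type variable.

\begin{lem}\label{lem:similar}
Let $A$ be an unrefined uniform type whose free size variables lie in a finite set $V$. There is $d$ such that $\KK$ proves:
\begin{enumerate}
\item[(a)] $\sem A_{v,\eta}$ is a total $\Sigma_1$ function of $v$ and $\eta$.
\item[(b)] There is a total $\Sigma_1$ function $G(\rho,\eta)\ge\max(\rho,\omega^d)$ such that $\sem A_{v,\eta}=\sem A_{w,\eta}$ whenever $v$ and $w$ are $(\rho,G(\rho,\eta),d)$-similar.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $A$. Type variables are immediate. Communicating connectives and constraints are $\Sigma_1$ operations on candidates, and for them we take the maxima of the $d$ and $G$ of the components. By duality, two cases remain.
\begin{description}
\item[Case $\exists i.B$] Take $d$ and $G$ for $B$ and $V\cup\{i\}$.

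For (a), let $\rho$ be the least ordinal above all values of $v$, and put $\theta=G(\rho,\eta)$. By (b) for $B$ and Lemma~\ref{lem:pattern}(1), every $\alpha\ge\theta$ gives the same candidate as some $\alpha'<\theta+\omega^{d+1}$. So the union over all ordinals equals the union over $\alpha<\theta+\omega^{d+1}$, which is $\Sigma_1$.

For (b), use $d+1$ and
\[
G'(\rho,\eta)=\max\big(G(\theta,\eta),\ \theta+\omega^{d+1}\big),\qquad\text{where }\theta=G(\rho,\eta).
\]
Let $v,w$ be $(\rho,G'(\rho,\eta),d+1)$-similar. If $\alpha<\theta$, then $v[i\mapsto\alpha]$ and $w[i\mapsto\alpha]$ are $(\theta,G(\theta,\eta),d)$-similar. If $\alpha\ge\theta$, Lemma~\ref{lem:pattern}(2) gives $\alpha'$ such that $v[i\mapsto\alpha]$ and $w[i\mapsto\alpha']$ are $(\rho,\theta,d)$-similar. The same holds with $v$ and $w$ exchanged. So both unions are taken over the same candidates.

\item[Case $\mu^aZ.F$] Take $d$ and $G$ for $F$ and $V$. Part (a) follows by $\Sigma_1$-recursion on the stage.

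For (b), fix $\rho$ and $\eta$. Consider a pair $(\sigma,\tau)$, where $\sigma$ is a partial map from $V$ to $\rho$, and $\tau$ is a $d$-pattern on the remaining variables with least entry at least $\omega^d$. These pairs form a set. For each of them define, by $\Sigma_1$-recursion,
\[
\mathcal Y_\gamma=\Big(\bigcup_{\delta<\gamma}\sem F_{v_\delta,\,\eta[Z\mapsto\mathcal Y_\delta]}\Big)^\pp,\qquad\theta_\delta=G(\rho,\eta[Z\mapsto\mathcal Y_\delta]).
\]
Here $v_\delta$ extends $\sigma$ by the tuple with pattern $\tau$ that Lemma~\ref{lem:pattern}(1) places above $\theta_\delta$.

The sequence $\mathcal Y_\gamma$ is increasing. By $\Sigma_1$-Separation and Collection there is a least $\kappa$ with $\mathcal Y_\kappa=\mathcal Y_{\kappa+1}$, and it is a $\Sigma_1$ function of the data. Since $\theta_\delta$ and $v_\delta$ depend on $\delta$ only through $\mathcal Y_\delta$, all three sequences are constant from $\kappa$ on. Let $G'(\rho,\eta)$ be the supremum of all these $\kappa$ and all $\theta_\delta$ with $\delta\le\kappa$, over all pairs $(\sigma,\tau)$. It exists and is $\Sigma_1$ by Replacement.

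Now let $v,w$ be $(\rho,G'(\rho,\eta),d)$-similar, with small part $\sigma$ and pattern $\tau$. For every $\delta$, both are $(\rho,\theta_\delta,d)$-similar to $v_\delta$. By (b) for $F$ and induction on $\gamma$, the $\gamma$-th approximant under either valuation is $\mathcal Y_\gamma$. Finally, either $v(a)=w(a)$, or both are at least $\kappa$. In both cases $\mathcal Y_{v(a)}=\mathcal Y_{w(a)}$.\qedhere
\end{description}
\end{proof}

\end{document}
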